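\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,bbm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\RR{\mathbbm{R}}
\def\EE{\mathbbm{E}}
\def\Id{\mathbbm{1}}
\def\Ot{\widetilde O}
\def\Split{\mathrm{Split}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Synthesizing Any Fermionic Gaussian Unitary With Subquadratically Many $T$ Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fermionic Gaussian (matchgate) unitary on $n$ modes has about $2n^2$ parameters, and the standard circuits spend non-Clifford gates on every one of them. We show that this quadratic cost is unnecessary. Every Gaussian unitary can be implemented to error $\epsilon$ with $n^{3/2}\operatorname{polylog}(n/\epsilon)$ $T$ gates, by a Clifford+$T$ circuit with measurements and feed-forward on a nearly linear number of qubits. No structure is assumed of the unitary or of the input state. Arbitrary orbital rotations and the preparation of Slater determinants are special cases. The proof is elementary. It uses a resource state which applies a weak Gaussian unitary up to random signs, and then turns the randomness of these signs into a way of halving the problem. We also give tighter estimates for generators of small Frobenius norm. The optimal exponent is not determined: it lies between $1$ and $3/2$.
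\end{abstract}

\section{Introduction}

We ask how many non-Clifford gates are needed to implement an arbitrary fermionic Gaussian unitary. These are the evolutions generated by quadratic Hamiltonians or, equivalently, by matchgate circuits \cite{valiant,terhal,jozsa}. They serve as subroutines throughout quantum simulation, where they change the orbital basis and prepare mean-field states \cite{wecker,kivlichan,jiang,motta}. In these applications they act on states which are not Gaussian, or are followed by gates which are not, so that they must really be executed.

A Gaussian unitary on $n$ modes is specified by an orthogonal $2n\times 2n$ matrix. The usual method factors this matrix into $O(n^2)$ Givens rotations and synthesizes each rotation separately. Counting parameters suggests that nothing much better is possible. However, in the customary cost model of fault-tolerant computation only the $T$ gates are charged, and a single Clifford operation already carries about $n^2$ bits. It is thus conceivable that the description of the matrix can be stored in the Clifford part of the circuit.

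This does happen for unstructured objects. An arbitrary state of dimension $N$ can be prepared with about $\sqrt N$ $T$ gates \cite{lks,gkw}. For an arbitrary unitary of dimension $N$, a series of improvements \cite{lks,tan,yuan,liu} has recently reached the optimal count $O(N)$ \cite{berry}. These results do not resolve the Gaussian case. The Fock space has dimension $2^n$. If one passes to first quantization, a unitary of dimension $n$ must be applied to each of up to $n$ particles, and the cost is quadratic again. To the best of our knowledge, it has been open whether any exponent below $2$ can be achieved.

The present paper achieves the exponent $3/2$.

\subsection{Setting and main results}

Put $m=2n$. Let $\gamma_1,\dots,\gamma_m$ be the Jordan--Wigner Majorana operators, which are pairwise anticommuting Hermitian Pauli operators on $n$ qubits. For $v\in\RR^m$ write $\gamma(v)=\sum_a v_a\gamma_a$. Every $R\in O(m)$ determines, up to a phase, a \emph{Gaussian unitary} $U_R$ by
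\[
 U_R\,\gamma(v)\,U_R^\dagger=\gamma(Rv).
\]
Up to phases, $U_RU_S=U_{RS}$. A \emph{generator} is a real antisymmetric matrix $K$. The Gaussian unitary belonging to $e^K$ is
\begin{equation}\label{eqn:UK}
 U(K)=\exp\Big(\frac14\sum_{a,b}K_{ab}\gamma_a\gamma_b\Big).
\end{equation}
We write $\|K\|$ for the operator norm and $\|K\|_p$ for the Schatten $p$-norm. In particular, $\|K\|_2$ is the Frobenius norm.

We use the circuit model of \cite{gkw,berry}.

\begin{definition}[Adaptive circuits]
An \emph{adaptive circuit} consists of Clifford gates, the gates $T^{\pm1}$ with $T=\operatorname{diag}(1,e^{\mathrm i\pi/4})$, ancillas initialized to $\ket0$, and computational basis measurements. Later gates may depend on earlier outcomes. The \emph{$T$-count} is the largest number of gates $T^{\pm1}$ on any branch. The circuit implements $U$ \emph{to error $\epsilon$} if, after the ancillas and outcomes are discarded, its channel is within diamond norm $\epsilon$ of $\rho\mapsto U\rho U^\dagger$.
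\end{definition}

Throughout, $0<\epsilon\le 1/2$. The best general bound of which we are aware is the following.

\begin{theorem}[Givens rotations \cite{jozsa,wecker,kivlichan,jiang}, with \cite{kmm}]\label{thm:givens}
Every Gaussian unitary on $n$ modes can be implemented to error $\epsilon$ with $T$-count $O(n^2\log(n/\epsilon))$.
\end{theorem}

Our main theorem saves a factor of about $\sqrt n$.

\begin{theorem}[Main result]\label{thm:main}
There is an absolute constant $C$ such that every Gaussian unitary on $n$ modes can be implemented to error $\epsilon$ by an adaptive circuit with $T$-count at most
\[
 C\,n^{3/2}\log^C(2n/\epsilon),
\]
acting on at most $Cn\log^C(2n/\epsilon)$ qubits.
\end{theorem}

Below, $\Ot$ hides such logarithmic factors. The classical control only has to compute with $m\times m$ matrices. The saving concerns the $T$ gates alone: our circuits use $\Ot(n^{5/2})$ elementary Clifford gates, which is more than in Theorem~\ref{thm:givens}. We have not tried to optimize $C$.

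If the generator is small, the cost drops further.

\begin{theorem}[Tighter bounds for small generators]\label{thm:small}
Fix $\alpha>0$. For every generator $K$, the unitary $U(K)$ can be implemented to error $\epsilon$ by an adaptive circuit whose expected number of $T$ gates, on every input, is
\[
 \Ot\big(n+n^{1+\alpha}\|K\|_2\big).
\]
The hidden constant and the power of the logarithm depend on $\alpha$.
\end{theorem}

Theorem~\ref{thm:main} shows that the quadratic cost can be avoided, but it does not identify the optimal $T$-count. The only lower bound we prove is linear in $n$ (Section~\ref{sec:lower}).

\subsection{Examples}

\subsubsection{Orbital rotations}
A change of the single-particle basis is given by a matrix in $U(n)\subset O(2n)$. By Theorem~\ref{thm:main} it costs $\Ot(n^{3/2})$ $T$ gates, at any filling. If only a $k$-dimensional space of orbitals is moved, there is a generator with $\|K\|_2\le\pi\sqrt{2k}$. Theorem~\ref{thm:small} then gives $\Ot(n^{1+\alpha}\sqrt k)$, where Givens rotations give $\Ot(nk)$.

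\subsubsection{Mean-field states}
Every pure Gaussian state has the form $U_R\ket{0\dots0}$ and can therefore be prepared with $\Ot(n^{3/2})$ $T$ gates. A Slater determinant of $k$ particles arises from a computational basis state by moving at most $2k$ orbitals. Its expected cost is thus $\Ot(n^{1+\alpha}\sqrt k)$.

\subsubsection{Free dynamics}
A matchgate circuit of any length is a single Gaussian unitary. So is the evolution under a time-dependent quadratic Hamiltonian for any time. Theorem~\ref{thm:main} applies to both.

\subsection{Intuition}

Suppose first that $\|X\|_2\le1$, and expand $U(X)$ in products of Majorana operators. Most of the weight lies on short products, and all coefficients are determined by $m^2$ numbers. The vector of coefficients can then be prepared \emph{as a quantum state} with about $\sqrt{m^2}=m$ $T$ gates. Consuming this state applies $U(DXD)$, where $D$ is a random but known diagonal matrix of signs.

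The signs appear to ruin the gate. But let us ask for $-X$, so that we receive $-DXD$. To first order, what remains to be done is $X+DXD$. This matrix is \emph{block diagonal}. It equals $2X$ on pairs of indices with equal signs, and it vanishes elsewhere. Each block contains about a quarter of the entries, doubled. Hence each block has about the same Frobenius norm as $X$, and half as many indices. The two subproblems together cost as much as the original step. After $\log_2m$ levels only blocks of constant size are left, and the total cost is $\Ot(m)$.

An arbitrary rotation has a generator of Frobenius norm $O(\sqrt m)$. It is therefore a product of $O(\sqrt m)$ weak ones. This explains the exponent $3/2$.

The difficulty lies in the words ``to first order''. At the bottom of the recursion there are about $m$ blocks, each with a generator of order one. The neglected commutators add up to far more than $X$ itself. Most of the proof is concerned with removing them at no essential cost.

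\subsection{Techniques and related work}

The argument has three parts.
\begin{enumerate}
\item A resource state for weak Gaussian unitaries with nearly linear $T$-count (Appendix~\ref{sec:resource}).
\item The random halving described above, with an analysis that needs no assumptions on the generator (Section~\ref{sec:split}).
\item A two-tier treatment of the commutator errors. A slow version of the algorithm corrects itself, and is then used to repair a fast version (Sections~\ref{sec:first} and~\ref{sec:second}).
\end{enumerate}

Several ingredients are borrowed. Applying a gate by consuming a resource state goes back to \cite{gottesman}. Correcting an unwanted sign by doubling the angle is the scalar ancestor of our halving step \cite{cirac}. Iterated teleportation with classically updated corrections is also used in \cite{dalzell}. The exterior algebra description of Gaussian operators is standard \cite{bravyi}. In Section~\ref{sec:first} we repeatedly approximate the current residual using fresh randomness, which is the golfing scheme of Gross \cite{gross}, here carried out in the orthogonal group. Flattening by random signs and a Hadamard transform is due to \cite{ailon}, and was applied to $T$-counts in \cite{yuan}.

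The closest result in spirit is the adaptive synthesis of unstructured unitaries in \cite{berry}. Our proof does not rely on it, and we claim no priority for features that the two constructions may share. Synthesis of matchgate unitaries from Clifford matchgates and $T$ gates is studied in \cite{casas}. In contrast, our circuits use Clifford gates which are not Gaussian.

\section{Main proof}

\subsection{The moves}\label{sec:moves}

We first replace the quantum problem by a classical game. The position is a matrix $S\in O(m)$, initially $\Id$. To \emph{apply} a matrix means to multiply $S$ by it from the left. There are three moves.
\begin{itemize}
\item \emph{Sign move.} Apply a diagonal matrix of signs. The price is $0$.
\item \emph{Plane move.} Apply a rotation in a coordinate plane, by any angle. The price is $1$.
\item \emph{Random move.} Choose $B\subset\{1,\dots,m\}$ and a generator $X$ supported on $B\times B$ with $\|X\|_2\le1$. A uniformly random diagonal sign matrix $D$ on $B$ is drawn and revealed, and $e^{DXD}$ is applied. The price is $|B|$.
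\end{itemize}
A strategy \emph{reaches $R$ with accuracy $\delta$} if it stops almost surely, at a position with $\|S-R\|_2\le\delta$. We always take $0<\delta\le1/2$.

To a move we associate the quantum operation which applies the corresponding Gaussian unitary and, for a random move, reports $D$.

\begin{lemma}\label{lem:moves}
Let $0<\eta\le1/2$. The operation associated with a move of price $d$ can be realized within diamond norm $\eta$ by an adaptive circuit with $d\operatorname{polylog}(m/\eta)$ $T$ gates and ancillas.
\end{lemma}

A sign move is a Pauli operator. A plane move is $\exp(\phi\gamma_a\gamma_b/2)$, which is Clifford conjugate to a one-qubit rotation and costs $O(\log(1/\eta))$ $T$ gates \cite{kmm}. Random moves are treated in Appendix~\ref{sec:resource}.

\subsection{Layout of the proof and notation}

Section~\ref{sec:split} defines the halving procedure and bounds its price. Section~\ref{sec:first} derives from it a strategy which works for every generator, but is cheap only for very small ones. In Section~\ref{sec:second} this strategy is used to repair errors, which leads to a nearly linear price for flat generators of Frobenius norm up to one. Section~\ref{sec:general} reduces the general case to the flat one.

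We write $K_B$ for the matrix that agrees with $K$ on $B\times B$ and is zero elsewhere. Rotations of $\RR^B$ are extended by the identity. For a real random variable, $\|Y\|_{L^p}=(\EE|Y|^p)^{1/p}$. In statements about the game on $d$ indices, $\Ot$ hides a power of $\log(2d/\delta)$.

Three elementary facts will be used. First, every rotation of $\RR^B$ is a product of at most $|B|^2/2$ plane moves. Second, every $R\in SO(m)$ has a generator $L$ with
\begin{equation}\label{eqn:log}
 e^L=R,\qquad \|L\|\le\pi,\qquad \|L\|_2\le\frac\pi2\|R-\Id\|_2 .
\end{equation}
This follows from the normal form of $R$ and $|\phi|\le\frac\pi2|e^{\mathrm i\phi}-1|$ for $|\phi|\le\pi$. If $R$ rotates only $\RR^B$, we take $L$ supported on $B\times B$. Third, generators $Y,Z$ satisfy
\begin{equation}\label{eqn:trotter}
 \|e^{Y+Z}-e^Ye^Z\|_2\le\frac12\|[Y,Z]\|_2 .
\end{equation}
Indeed, the derivative of $e^{-t(Y+Z)}e^{tY}e^{tZ}$ has Frobenius norm $\|[e^{tY},Z]\|_2\le t\|[Y,Z]\|_2$.

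\subsection{The halving procedure}\label{sec:split}

Fix a threshold $0<\theta\le1$. For a generator $K$ supported on $B\times B$ and an integer $h\ge0$, the procedure $\Split(B,K,h)$ aims to apply $e^K$.

If $h=0$, it applies $e^K$ exactly, by plane moves. Otherwise it sets
\[
 r=\max\{1,\lceil\|K\|_2/\theta\rceil\},\qquad X=K/r,
\]
and carries out $r$ \emph{rounds}. Each round has two steps.
\begin{enumerate}
\item[(a)] Make the random move with $B$ and $-X$. This applies $e^{-DXD}$. Let $B_\pm=\{a\in B: D_{aa}=\pm1\}$.
\item[(b)] Call $\Split(B_+,2X_{B_+},h-1)$ and then $\Split(B_-,2X_{B_-},h-1)$.
\end{enumerate}
For uniform bookkeeping we allow empty blocks. They cost nothing.

We have $2X_{B_+}+2X_{B_-}=X+DXD$. If both calls in (b) were exact, the round would thus apply $e^{X+DXD}e^{-DXD}$. Define its \emph{defect} $\Delta$, a rotation of $\RR^B$, by
\begin{equation}\label{eqn:defectDef}
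 \Delta\;e^{X+DXD}e^{-DXD}=e^X .
\end{equation}
By (\ref{eqn:trotter}) and H\"older's inequality,
\begin{equation}\label{eqn:defect}
 \|\Delta-\Id\|_2\le\frac12\|[X,DXD]\|_2\le\|X\|_4^2\le\|X\|_2^2 .
\end{equation}

From now on, the outermost call has
\[
 d=|B|\ge1,\qquad \kappa=\|K\|_2,\qquad h=\lfloor\log_2d\rfloor .
\]
It has depth $0$, and a round has the depth of the call to which it belongs. The \emph{multiplicity} of a round is the product of the numbers $r$ of that call and of all its ancestors. A round of depth $l$, block $B'$ and multiplicity $N$ has $X=2^lK_{B'}/N$.

To compute expectations, we follow one branch of the recursion. Let $B_0=B$. Obtain $B_{l+1}$ from $B_l$ by keeping each element independently with probability $1/2$. Put $\kappa_l=2^l\|K_{B_l}\|_2$, $N_{-1}=1$ and
\[
 N_l=N_{l-1}\max\Big\{1,\Big\lceil\frac{\kappa_l}{N_{l-1}\theta}\Big\rceil\Big\}.
\]
Each round makes two calls, and the block of either call is distributed as a random half of its parent block. Induction on $l$ therefore gives, for $l<h$ and any function $f\ge0$,
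\begin{equation}\label{eqn:spine}
 \EE\sum_{\substack{\text{rounds of}\\\text{depth }l}}f(B',X)
 =2^l\,\EE\Big[N_l\,f\Big(B_l,\frac{2^lK_{B_l}}{N_l}\Big)\Big].
\end{equation}
In the same way, the sum of $f(B')$ over the calls of depth $h$ has expectation $2^h\EE[N_{h-1}f(B_h)]$.

For $l\le h$, the size $|B_l|$ is binomial with mean $\mu_l=2^{-l}d\ge1$. Its fourth moment is at most $\mu_l^4+6\mu_l^3+7\mu_l^2+\mu_l$, so that
\begin{equation}\label{eqn:binomial}
 \big\||B_l|\big\|_{L^4}\le2\mu_l .
\end{equation}

\begin{lemma}\label{lem:price}
The expected price of the outermost call is
\[
 O\big(d\,(h+1)(1+\sqrt h\,\kappa/\theta)\big).
\]
The total number of rounds never exceeds $Q=d(1+2d\kappa/\theta)$.
\end{lemma}

\begin{IEEEproof}
Since $\lceil y\rceil\le2y$ for $y>1$, we have $N_j\le2\kappa_j/\theta$ whenever $N_j>N_{j-1}$. Hence
\begin{equation}\label{eqn:N}
 N_l\le1+\frac2\theta\max_{0\le j\le l}\kappa_j .
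\end{equation}
The diagonal of $K$ vanishes, and each other entry survives in $K_{B_j}$ with probability $4^{-j}$. Thus $\EE\kappa_j^2=\kappa^2$. Bounding the maximum of the squares by their sum, we get for $l<h$
\[
 \|N_l\|_{L^2}\le\nu:=1+2\sqrt h\,\kappa/\theta .
\]
By (\ref{eqn:spine}), (\ref{eqn:binomial}) and Cauchy--Schwarz, the random moves of depth $l$ have expected price
\[
 2^l\,\EE\big[N_l|B_l|\big]\le 2^l\nu\cdot2\mu_l=2d\nu .
\]
As $\mu_h<2$, the plane moves have expected price at most
\[
 2^h\,\EE\big[N_{h-1}|B_h|^2\big]\le2^h\nu\cdot4\mu_h^2\le8d\nu .
\]
This proves the first claim.

The reciprocals of the multiplicities of the rounds of depth $l$ sum to $2^l$. By (\ref{eqn:N}), no multiplicity exceeds $1+2d\kappa/\theta$. Summing over $l<h$ proves the second claim.
\end{IEEEproof}

\subsection{First case: very small generators}\label{sec:first}

If $\theta$ is small enough, the defects can be ignored during a run and dealt with afterwards.

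\begin{lemma}\label{lem:error}
The rotation $S$ applied by $\Split(B,K,h)$ satisfies
\[
 \big(\EE\|S-e^K\|_2^2\big)^{1/2}\le\frac{2^{h/2}\,\theta}{\sqrt2-1}\,\|K\|_2 .
\]
\end{lemma}

\begin{IEEEproof}
Let $c_0=0$ and $c_h=\theta+\sqrt2\,c_{h-1}$. We show by induction on $h$, for all $B$ and $K$, that the left-hand side is at most $c_h\|K\|_2$. The case $h=0$ is clear.

Consider one round, and let $E_\pm$ be the Frobenius errors of its two calls. The calls act on disjoint blocks, so their joint error is $(E_+^2+E_-^2)^{1/2}$. Conditioning on $D$ and using the induction hypothesis,
\[
 \EE[E_+^2+E_-^2]\le c_{h-1}^2\,\EE\|X+DXD\|_2^2=2c_{h-1}^2\|X\|_2^2 .
\]
By (\ref{eqn:defect}), the defect contributes at most $\theta\|X\|_2$. The distance between $e^X$ and the rotation applied in the round therefore has $L^2$-norm at most $c_h\|X\|_2$. Errors in a product of orthogonal matrices are subadditive, and $r\|X\|_2=\|K\|_2$. This completes the induction. Summing the geometric series for $c_h$ gives the claim.
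\end{IEEEproof}

\begin{proposition}\label{prop:slow}
Let $K$ be a generator on $d$ indices with $\|K\|\le\pi$. Using moves on these indices only, $e^K$ can be reached with accuracy $\delta$ at expected price
\[
 \Ot\big(d+d^{3/2}\|K\|_2\big).
\]
\end{proposition}

\begin{IEEEproof}
Take $\theta=1/(8\sqrt d)$ and $K_0=K$. If $\|K_t\|_2\le\delta$, stop. Otherwise, run $\Split$ on $K_t$. It applies a known rotation $S_t$. Let $K_{t+1}$ be a generator of the residual $e^{K_t}S_t^{-1}$, chosen as in (\ref{eqn:log}). At all times
\[
 e^K=e^{K_t}S_{t-1}\cdots S_0 ,
\]
so the accuracy is $\delta$ when we stop. Set $K_t=0$ at all times after the stopping time.

Since $2^h\le d$, Lemma~\ref{lem:error} and (\ref{eqn:log}) give
\[
 \EE\big[\|K_{t+1}\|_2\,\big|\,K_t\big]
 \le\frac{\pi\|K_t\|_2}{16(\sqrt2-1)}\le\frac12\|K_t\|_2 .
\]
Therefore $\sum_t\EE\|K_t\|_2\le2\|K\|_2$. By Markov's inequality, run $t$ takes place with probability at most $2^{-t}\pi\sqrt d/\delta$. The expected number of runs is thus $O(\log(2d/\delta))$. By Lemma~\ref{lem:price}, run $t$ has conditional expected price $\Ot(d+d^{3/2}\|K_t\|_2)$. Sum over $t$.
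\end{IEEEproof}

For a general rotation, $\|K\|_2$ is of order $\sqrt d$, and Proposition~\ref{prop:slow} only returns the quadratic bound. Its price is nearly linear when $\|K\|_2=O(d^{-1/2})$. We will see that the defects of a flat generator have just this size.

\subsection{Second case: flat generators}\label{sec:second}

We add a third step to every round.
\begin{enumerate}
\item[(c)] Apply the defect $\Delta$ with accuracy $\delta/Q$, using Proposition~\ref{prop:slow} on the block of the round.
\end{enumerate}
Here $Q$ is the bound of Lemma~\ref{lem:price} for the outermost call. We refer to the result as the \emph{repaired procedure}. The calls made inside step (c) use their own threshold and fresh randomness. We do not count them as calls or rounds of the repaired procedure, so (\ref{eqn:spine}) remains valid.

If every step (c) were exact, then (\ref{eqn:defectDef}) and induction on $h$ would show that the repaired procedure applies exactly $e^K$. There are at most $Q$ such steps. Hence it reaches $e^K$ with accuracy $\delta$.

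To bound the price of the repairs, we need the fourth Schatten norm of a random principal submatrix.

\begin{lemma}\label{lem:fourth}
Let $K$ be a generator. Let $B'$ contain each index independently with probability $p$. Then
\[
 \EE\|K_{B'}\|_4^4\le3p^3\|K\|_4^4+p^2\sum_{a,b}K_{ab}^4 .
\]
\end{lemma}

\begin{IEEEproof}
Expand
\[
 \|K\|_4^4=\tr K^4=\sum_{a,b,c,e}K_{ab}K_{bc}K_{ce}K_{ea}.
\]
Let $\Sigma_j$ be the sum of the terms with exactly $j$ distinct indices. The expectation in question is $p^4\Sigma_4+p^3\Sigma_3+p^2\Sigma_2$.

In a non-zero term, cyclically adjacent indices differ. A coincidence therefore means that $a=c$ or $b=e$. The terms with $a=c$ equal $K_{ab}^2K_{ae}^2\ge0$. Their sum is
\[
 \sum_a\big((K^TK)_{aa}\big)^2\le\|K^TK\|_2^2=\|K\|_4^4 .
\]
The same holds for $b=e$. Thus $0\le\Sigma_3\le2\|K\|_4^4$ and $\Sigma_2=\sum_{a,b}K_{ab}^4$. Finally, $\Sigma_4=\|K\|_4^4-\Sigma_3-\Sigma_2\le\|K\|_4^4$.
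\end{IEEEproof}

\begin{proposition}\label{prop:flat}
Let $K$ be a generator on $m$ indices with
\begin{equation}\label{eqn:flat}
 \|K\|\le\frac1{\sqrt m},\qquad \sum_{a,b}K_{ab}^4\le\frac{324}{m^2}.
\end{equation}
Then $e^K$ can be reached with accuracy $\delta$ at expected price $\Ot(m)$.
\end{proposition}

\begin{IEEEproof}
Run the repaired procedure with $d=m$ and $\theta=1$. Note that $\kappa\le1$ and $Q\le3m^2$. By Lemma~\ref{lem:price}, the moves outside of the repairs have expected price $\Ot(m)$.

By (\ref{eqn:log}), (\ref{eqn:defect}) and Proposition~\ref{prop:slow}, the repair of a round with data $(B',X)$ has conditional expected price
\[
 \Ot\big(|B'|+|B'|^{3/2}\|X\|_4^2\big).
\]
The first term is, up to logarithms, the price of step (a), which we have already summed. It remains to sum the second term.

Fix $l<h$. From (\ref{eqn:flat}) we get $\|K\|_4^4\le1/m$. Lemma~\ref{lem:fourth} with $p=2^{-l}$ yields
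\begin{equation}\label{eqn:fourth}
 \EE\big\|2^lK_{B_l}\big\|_4^4\le\frac3{\mu_l}+\frac{324}{\mu_l^2}\le\frac{327}{\mu_l}.
\end{equation}
Now use (\ref{eqn:spine}), then $N_l\ge1$ and Cauchy--Schwarz, and finally (\ref{eqn:binomial}) and (\ref{eqn:fourth}):
\begin{align*}
 &\EE\sum_{\text{rounds of depth }l}|B'|^{3/2}\|X\|_4^2\\
 &\qquad=2^l\,\EE\big[N_l^{-1}|B_l|^{3/2}\|2^lK_{B_l}\|_4^2\big]\\
 &\qquad\le2^l\big(\EE|B_l|^3\big)^{1/2}\big(\EE\|2^lK_{B_l}\|_4^4\big)^{1/2}\\
 &\qquad\le2^l(2\mu_l)^{3/2}(327/\mu_l)^{1/2}\le52\,m .
\end{align*}
There are at most $\log_2m$ values of $l$.
\end{IEEEproof}

\subsection{The general case}\label{sec:general}

By adding idle qubits and replacing $R$ with $R\oplus\Id$, we may assume that $m=2^k$. If $\det R=-1$, we first split off a sign move. Then $R$ has a generator, and (\ref{eqn:UK}) shows that the enlarged unitary is $U_R\otimes\Id$.

\begin{proposition}\label{prop:general}
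Let $m=2^k$. Every $R\in O(m)$ can be reached with accuracy $\delta$ at expected price $\Ot(m^{3/2})$.
\end{proposition}

\begin{IEEEproof}
After a sign move, we may assume that $R\in SO(m)$. Let $q=\lceil\pi\sqrt m\rceil$. By (\ref{eqn:log}), we can write $R=e^{qL}$ with $\|L\|\le m^{-1/2}$, and hence $\|L\|_2\le1$. The matrix
\[
 H=\frac1{\sqrt m}\begin{pmatrix}1&-1\\1&1\end{pmatrix}^{\otimes k}
\]
is a product of $km/2$ plane moves. Let $W=H\operatorname{diag}(\xi)$ with independent uniform signs $\xi_c$, and put $K=WLW^T$. Then
\[
 K_{ab}=\sum_{c<e}\xi_c\xi_e\,L_{ce}\,(H_{ac}H_{be}-H_{ae}H_{bc}),
\]
so that $\EE K_{ab}^2\le2\|L\|_2^2/m^2\le2/m^2$. Bonami's inequality states that $\EE f^4\le81(\EE f^2)^2$ for every polynomial $f$ of degree two in independent uniform signs \cite[Ch.~9]{odonnell}. Therefore
\[
 \EE\sum_{a,b}K_{ab}^4\le\frac{324}{m^2}.
\]
Fix a choice of $\xi$ for which $K$ satisfies (\ref{eqn:flat}). We have $R=W^T(e^K)^qW$. Apply $W$ and $W^T$ exactly, at total price $km$. Apply each of the $q$ factors $e^K$ with accuracy $\delta/q$, by Proposition~\ref{prop:flat}.
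\end{IEEEproof}

We now return to quantum circuits. Suppose that $\|R-S\|_2\le\delta\le1/2$. Then $RS^{-1}\in SO(m)$. Let $L$ be a generator of it as in (\ref{eqn:log}), with eigenvalues $\pm\mathrm i\phi_j$. The eigenvalues of $U(L)$ are $\exp(\frac{\mathrm i}2\sum_j\pm\phi_j)$. Hence
\[
 \|U(L)-\Id\|\le\frac12\sum_j|\phi_j|\le\frac{\sqrt m}4\|L\|_2\le\frac{\pi\sqrt m}8\,\delta .
\]
It follows that
\begin{equation}\label{eqn:diamond}
 \big\|U_R(\cdot)U_R^\dagger-U_S(\cdot)U_S^\dagger\big\|_\diamond\le\sqrt m\,\delta .
\end{equation}

\begin{IEEEproof}[Proof (of Theorem~\ref{thm:main})]
Set $\delta=\epsilon/(4\sqrt m)$. Let $\Pi=\Ot(m^{3/2})$ be the bound of Proposition~\ref{prop:general}. It does not depend on the target.

Follow the strategy for $R$, but abort if the next move would raise the price above $2\Pi$. By Markov's inequality, this happens with probability at most $1/2$. After an abort the position $S$ is known, and we start again with the target $RS^{-1}$. Allow $s=\lceil\log_2(8/\epsilon)\rceil$ attempts. The total price is then at most $2s\Pi$ on every branch.

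In the ideal process the signs are independent of the quantum input. Its channel is thus a mixture of the channels of the $U_S$. With probability at least $1-\epsilon/8$ we end with $\|S-R\|_2\le\delta$. By (\ref{eqn:diamond}), the ideal channel has error at most $\epsilon/4+2\cdot\epsilon/8=\epsilon/2$.

There are at most $2s\Pi$ moves of positive price. Realize each of them by Lemma~\ref{lem:moves}, with $\eta=\epsilon/(4s\Pi)$. Diamond norm errors are subadditive under composition, including classically controlled composition. The additional error is therefore at most $\epsilon/2$. The $T$-count is $\Ot(m^{3/2})$. Ancillas can be reset and reused after each move, so $\Ot(m)$ qubits suffice.
\end{IEEEproof}

\section{Refinements and limitations}

\subsection{Tighter bounds for small generators}

Any strategy can be used in step (c), including the repaired procedure itself. Iterating this observation removes the need for flatness, at the expense of further logarithms.

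\begin{proposition}\label{prop:iterate}
Let $\beta=2^{-j}$ for a fixed integer $j\ge1$. For every generator $K$ on $d$ indices with $\|K\|\le\pi$, moves on these indices reach $e^K$ with accuracy $\delta$ at expected price $\Ot(d+d^{1+\beta}\|K\|_2)$.
\end{proposition}

\begin{IEEEproof}
The case $j=1$ is Proposition~\ref{prop:slow}. Assume the claim for $\beta$. Run the repaired procedure with $\theta=d^{-\beta/2}$, and use the strategy for $\beta$ in step (c). The number $Q$ is polynomial in $d$. By (\ref{eqn:log}) and (\ref{eqn:defect}), every defect has a generator of Frobenius norm at most $\frac\pi2\theta^2$. A repair on the block $B'$ thus has expected price
\[
 \Ot\big(|B'|+|B'|^{1+\beta}d^{-\beta}\big)=\Ot(|B'|).
\]
Up to logarithms, this is the price of step (a) in the same round. By Lemma~\ref{lem:price}, the total is $\Ot(d+d^{1+\beta/2}\|K\|_2)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof (of Theorem~\ref{thm:small})]
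Reducing the angles of $K$ to $[-\pi,\pi]$ changes $U(K)$ only by a phase and does not increase $\|K\|_2$. Use Proposition~\ref{prop:iterate} with $\beta\le\alpha$ and $\delta=\epsilon/(2\sqrt m)$. If the price is about to exceed $m^2$, finish exactly by plane moves instead. This at most doubles the expected price, and it bounds the price by $2m^2$ on every branch.

Realize the moves with $\eta=\epsilon/m^5$. The resulting process, including its record of moves, is within diamond norm $2\epsilon/m^3$ of the ideal one. Together with (\ref{eqn:diamond}), this gives an error of at most $\epsilon$. The expected price changes by $O(1)$.
\end{IEEEproof}

\subsection{A lower bound}\label{sec:lower}

For comparison, we record a standard argument.

\begin{proposition}
Some Gaussian unitary on $n$ modes requires $T$-count at least $0.22\,n-1$ at error $1/2$.
\end{proposition}

\begin{IEEEproof}
The unitary $T^{\otimes n}$ is Gaussian. It maps $\ket+^{\otimes n}$ to $\ket\tau^{\otimes n}$, where $\ket\tau=T\ket+$. An adaptive circuit of $T$-count $t$ can be simulated by stabilizer operations acting on its input and on $\ket\tau^{\otimes t}$. The latter state is bounded, in matrix order, by $2^t$ times the maximally mixed state. On the input $\ket+^{\otimes n}$, the output therefore satisfies $\rho\le2^t\sigma$ for a mixture $\sigma$ of stabilizer states.

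The squared overlap of $\ket\tau^{\otimes n}$ with a stabilizer state is at most $\cos^{2n}(\pi/8)$ \cite{bbc}. As the fidelity of $\rho$ with $\ket\tau^{\otimes n}$ is at least $1/2$, we obtain $2^t\cos^{2n}(\pi/8)\ge1/2$.
\end{IEEEproof}

\section{Conclusion and Outlook}

Gaussian unitaries need far fewer $T$ gates than they have parameters. We leave three questions open.

\subsubsection{The optimal exponent}
The worst-case $T$-count lies between $\Omega(n)$ and $\Ot(n^{3/2})$. In our estimates all levels of the recursion contribute about equally. A cheaper resource state alone would therefore not close the gap.

\subsubsection{Adaptivity}
Every resource state depends on the earlier measurement outcomes. Deferring the measurements would turn Clifford gates into controlled ones, and the bound would be lost. We do not know whether circuits without feed-forward can achieve an exponent below $2$.

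\subsubsection{Clifford gates}
It would be useful to combine a subquadratic $T$-count with a total gate count of $\Ot(n^2)$.

\appendices
\section{Proof of Lemma~\ref{lem:moves}}\label{sec:resource}

It remains to realize a random move. Identify $B$ with $\{1,\dots,d\}$, preserving the order. If $X=0$ we only have to draw $D$, so assume that $X\ne0$.

\subsection{Consuming the resource state}

For $x\subset B$, let $\gamma_x$ be the product of the $\gamma_a$, $a\in x$, in increasing order. These operators are orthonormal with respect to the normalized trace. Writing $U(X)=\sum_xu_x\gamma_x$, we thus obtain a unit vector
\[
 \ket u=\sum_{x\subset B}u_x\ket x
\]
on $d$ ancilla qubits. For $a=d,\dots,1$, apply $\gamma_a$ to the data, controlled on ancilla $a$. These are Clifford gates. They map $\ket u\ket\psi$ to $\sum_xu_x\ket x\,\gamma_x\ket\psi$.

Measure every ancilla in the basis $\ket\pm$, and let $D_{aa}=\pm1$ be the outcomes. The operator applied to the data is
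\[
 2^{-d/2}\sum_xu_x\Big(\prod_{a\in x}D_{aa}\Big)\gamma_x=2^{-d/2}\,U(DXD),
\]
because $\gamma_a\mapsto D_{aa}\gamma_a$ extends to an algebra automorphism. Thus $D$ is uniform and independent of the input, and we have made the random move. We only have to prepare $\ket u$.

\subsection{The form of the resource state}

Identify $\ket x$ with the basis vector $e_x=\bigwedge_{a\in x}e_a$ of the exterior algebra of $\RR^d$, again in increasing order. Write
\[
 X=\sum_j\phi_j\,(f_jg_j^T-g_jf_j^T)
\]
with orthonormal vectors $f_1,g_1,f_2,g_2,\dots$. Then
\[
 U(X)=\prod_j\cos(\phi_j/2)\,\big(\Id+\tan(\phi_j/2)\,\gamma(f_j)\gamma(g_j)\big).
\]
For pairwise orthogonal $v_i$, the product $\gamma(v_1)\cdots\gamma(v_k)$ equals its own antisymmetrization. The linear map $\gamma_x\mapsto e_x$ hence sends it to $v_1\wedge\dots\wedge v_k$. It follows that $\ket u$ is the normalization of
\begin{equation}\label{eqn:exp}
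 \sum_{p\ge0}\frac{\omega^{\wedge p}}{p!},\qquad
 \omega=\frac12\sum_{a,b}A_{ab}\,e_a\wedge e_b ,
\end{equation}
where $A=\sum_j\tan(\phi_j/2)(f_jg_j^T-g_jf_j^T)$. Since $2\sum_j\phi_j^2=\|X\|_2^2\le1$, we have $|\tan(\phi_j/2)|\le\frac35|\phi_j|$. Therefore
\[
 \lambda:=\|A\|_2\le3/5 .
\]

\subsection{Preparing the resource state}

We use the following result \cite{lks,gkw}. Every state of dimension $N$ can be prepared from $\ket0$, up to a phase and a Euclidean error $\eta'$, by a unitary Clifford+$T$ circuit with $\sqrt N\operatorname{polylog}(N/\eta')$ $T$ gates and qubits, and $N\operatorname{polylog}(N/\eta')$ gates in total. The ancillas return to $\ket0$ within the same error.

The same bounds hold for controlled preparation, with the correct phase. To see this, let $V$ prepare $(\ket0\ket0-\ket1\ket\varphi)/\sqrt2$. The reflection $V(\Id-2\ket{\mathbf 0}\bra{\mathbf 0})V^\dagger$ exchanges $\ket0\ket0$ and $\ket1\ket\varphi$, and only its middle factor needs a control. The first qubit can then be reset from the control. We describe the circuit as if these preparations were exact.

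Let $\ket A=\lambda^{-1}\sum_{a,b}A_{ab}\ket a\ket b$, with $a$ and $b$ stored in binary. This state has dimension at most $4d^2$, so it costs $\Ot(d)$ $T$ gates. Set
\[
 w_p=\frac{\sqrt{(2p)!}}{2^pp!}\le1 ,
\]
and fix a cutoff $P$. Using $P$ controlled preparations of $\ket A$, we create
\begin{equation}\label{eqn:start}
 \frac1{\sqrt Z}\sum_{p=0}^Pw_p\lambda^p\,\ket p\,\ket A^{\otimes p}\,\ket0^{\otimes(P-p)} ,
\end{equation}
where $Z\le(1-\lambda^2)^{-1}<2$. Call the index registers $a_1,\dots,a_{2P}$. Add a $d$-qubit register which holds the set $x=\emptyset$.

For $i=1,\dots,2P$, and conditioned on $i\le2p$, we insert $a=a_i$ into $x$ as follows.
\begin{enumerate}
\item Set a fresh flag qubit to $1$ if $a\in x$.
\item For $a\notin x$, replace $(a,x)$ by $(\varrho,x\cup\{a\})$, where $\varrho$ counts the elements of $x$ larger than $a$. This map is injective. Both it and its inverse are computed by a scan through the $d$ bits. It can therefore be carried out in place, with $\Ot(d)$ Toffoli gates.
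\item On the register holding $\varrho$, undo the preparation of $i^{-1/2}\sum_{\varrho=0}^{i-1}(-1)^\varrho\ket\varrho$.
\end{enumerate}
Consider the component in which the flag and the register of $\varrho$ are zero afterwards. We have $e_x\wedge e_a=(-1)^\varrho e_{x\cup\{a\}}$ for $a\notin x$, and $e_x\wedge e_a=0$ otherwise. For $|x|=i-1$, the insertion thus acts on this component as
\[
 \ket a\otimes e_x\ \longmapsto\ i^{-1/2}\,e_x\wedge e_a .
\]
After all insertions, erase $p$ using $p=|x|/2$. Measure all registers other than $x$, and accept if they are zero.

On the accepted component, the $p$th summand of (\ref{eqn:start}) has become
\[
 \frac{w_p}{\sqrt{(2p)!}}\,(2\omega)^{\wedge p}=\frac{\omega^{\wedge p}}{p!}.
\]
We have therefore produced the series (\ref{eqn:exp}), truncated at $P$ and divided by $\sqrt Z$. Its terms are mutually orthogonal and the term $p=0$ has norm one. The probability of acceptance is thus at least $1/Z>1/2$.

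The accepted map is a contraction, whatever the cutoff. This shows that $\|\omega^{\wedge p}/p!\|\le w_p\lambda^p\le(3/5)^p$ for every $p$. Consequently, $P=O(\log(1/\eta))$ makes the truncation error smaller than $\eta/10$.

The data are not touched during the preparation. We may repeat it up to $O(\log(1/\eta))$ times, which lowers the probability of never accepting to $\eta/10$. Finally, take $\eta'$ to be a sufficiently high fixed power of $\eta$, so that all approximate preparations together contribute an error below $\eta/10$. The random move is then realized within diamond norm $\eta$, with $d\operatorname{polylog}(m/\eta)$ $T$ gates and ancillas. This proves Lemma~\ref{lem:moves}.

The move uses $\Ot(d^2+dm)$ elementary gates in total, that is, $\Ot(m)$ per unit of price. The same holds for plane moves. This accounts for the bound $\Ot(n^{5/2})$ stated after Theorem~\ref{thm:main}.

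\end{document}
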